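\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Erq}{{\E_q}^r}
\newcommand{\Nrq}{\N^r_q}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\pd}{\mathrm{pd}}
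\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Which powers of extremal ideals are Scarf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The betti numbers of the $r$-th power of an ideal $I$ generated by $q$ square-free monomials are bounded by those of $\Erq$, where $\E_q$ is the extremal ideal. It was conjectured that $\Erq$ is always resolved by its Scarf complex, and this was known when $q\le 4$ or $r\le 3$. We prove that it holds if and only if $q\le 5$ or $r\le 4$. In all remaining cases no simplicial complex supports the minimal free resolution, and for large $q$ and $r$ the betti numbers depend on the characteristic. We also obtain sharp bounds on all betti numbers of $I^r$ when $q=5$, including $\pd(I^r)\le 9$, and the sharp bound $\pd(I^r)\le\binom qr-1$ when $q\ge \frac32r^2$.
\end{abstract}

\maketitle

\section{Introduction}

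A natural way to study the syzygies of powers of ideals is to ask how complicated they can be, given only the number of generators. For first powers of monomial ideals the answer is Taylor's resolution \cite{T}. For higher powers of square-free monomial ideals, Cooper et al.\ \cite{Lr} reduced the problem to a single family. They constructed the \emph{extremal ideal} $\E_q$, which has $q$ square-free generators, and proved that
\begin{equation}\label{e:bound}
\beta_i(I^r)\le\beta_i(\Erq)\qquad\text{for all } i\ge0,\ r\ge1
\end{equation}
whenever $I$ is minimally generated by $q$ square-free monomials \cite[Theorem 7.9]{Lr}.

Every free resolution of a monomial ideal contains the chain complex of its \emph{Scarf complex} \cite{BPS}, and the ideal is called \emph{Scarf} if this chain complex is already a resolution. El Khoury, Faridi, \c{S}ega and Spiroff \cite[Question 8.6]{EFSS} asked the following.

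\begin{center}
\emph{Is the minimal free resolution of $\Erq$ always simplicial, or cellular? Is $\Erq$ always Scarf?}
\end{center}

They showed that $\Erq$ is Scarf when $q\le4$ or $r\le2$, and that its first syzygies are always Scarf. They also expected the cases $q=5$ and $r=3$ to be Scarf. Chau, Duval, Faridi, Holleben, Morey and \c{S}ega \cite{CDFHMS} settled the case $r=3$, and stated the Scarf property for all $q$ and $r$ as their Conjecture 1.2. To our knowledge no other case had been decided. In this paper we decide all of them.

\begin{MainTheorem}
Over any field, the following are equivalent for positive integers $q$ and $r$:
\begin{enumerate}
\item $\Erq$ is a Scarf ideal;
\item some simplicial complex supports a minimal free resolution of $\Erq$;
\item $q\le5$ or $r\le4$.
\end{enumerate}
\end{MainTheorem}

The implication (1)$\Rightarrow$(2) is immediate, (2)$\Rightarrow$(3) is Theorem~\ref{t:counter}, and (3)$\Rightarrow$(1) follows from Theorems~\ref{t:r4} and~\ref{t:q5}. The conjecture thus first fails for ${\E_6}^5$, where a non-Scarf syzygy is carried by just five generators.

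For larger $q$ and $r$ the failure is more serious. In Section~\ref{s:char} we show that the homology of any finite simplicial complex occurs in one multidegree of some $\Erq$. Hence the betti numbers can depend on the characteristic, and in general no Morse matching produces the minimal resolution.

In view of \eqref{e:bound}, our methods also give effective bounds for an arbitrary ideal $I$ generated by $q$ square-free monomials. Theorem~\ref{t:betti5} gives the sharp bound on every betti number of $I^r$ when $q=5$. Together with Theorem~\ref{t:pd} it yields
\[
\pd(I^r)\le 9\quad\text{when } q=5,\qquad\text{and}\qquad \pd(I^r)\le\binom qr-1\quad\text{when } q\ge\tfrac32r^2 .
\]
The second bound answers \cite[Question 1.7(1)]{CDFHMS}.

We use the description of multidegrees by lattice points in polytopes that was introduced in \cite[Section 4]{EFSS} and developed in \cite[Section 3]{CDFHMS}. Those papers go on to list the faces of the Scarf complex and build a Morse matching. We instead treat one multidegree at a time, and look for a lattice point that forces its homology to vanish. The proofs use no computer calculations.

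\section{Basic Definitions}\label{s:basic}

This section fixes notation and translates the betti numbers of $\Erq$ into combinatorics. Throughout, $\sfk$ is a field.

\subsection{Simplicial resolutions}
Let $J$ be a monomial ideal. A set $\sigma$ of minimal generators of $J$ has the {\bf label} $\m_\sigma$, the least common multiple of its elements. The {\bf Scarf complex} of $J$ consists of the sets whose label is shared by no other set. We use three standard facts.
\begin{itemize}
\item[(F1)] \cite{T} The number $\beta_{i,\m}(J)$ is the dimension of the $i$-th homology of the complex of $\sfk$-vector spaces with basis $\{\sigma:\m_\sigma=\m\}$. Here $\sigma$ has degree $|\sigma|-1$, and the differential is the simplicial boundary with the terms of smaller label omitted.
\item[(F2)] \cite[Lemma 2.2]{BPS} A simplicial complex on the generators supports a free resolution of $J$ if and only if, for each monomial $\m$, the faces whose labels divide $\m$ form an empty or $\sfk$-acyclic complex. The resolution is minimal if and only if no face has the same label as a proper subface.
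\item[(F3)] \cite[Lemma 3.1]{BPS}, as stated in \cite[Lemma 2.2]{EFSS}. If $\beta_{i,\m}(J)=0$ whenever $\m$ is not the label of a Scarf face, then $J$ is Scarf.
\end{itemize}

\subsection{Extremal ideals}
Let $[q]=\{1,\dots,q\}$. In the polynomial ring $\sfk[X_A:\emptyset\ne A\subseteq[q]]$, set $\epsilon_i=\prod_{A\ni i}X_A$. The {\bf extremal ideal} is $\E_q=(\epsilon_1,\dots,\epsilon_q)$.

For $x\in\ZZ^q$ and $A\subseteq[q]$ write $x(A)=\sum_{i\in A}x_i$, and call $x([q])$ the {\bf degree} of $x$. Let $\Nrq$ be the set of points of $\NN^q$ of degree $r$. The minimal generators of $\Erq$ are the distinct monomials
\[
\epsilon_1^{a_1}\cdots\epsilon_q^{a_q}=\prod_A X_A^{a(A)},\qquad a\in\Nrq,
\]
and we identify them with the points $a$. The Scarf complex of $\Erq$ is denoted by $\Sc^r_q$.

We write $\be_i$ for the unit vectors and abbreviate their sums by words, so that $[1123]=2\be_1+\be_2+\be_3$. A point is {\bf square-free} if its entries are $0$ or $1$.

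\subsection{Closed sets and caps}

\begin{definition}
Let $P\subset\ZZ^q$ be a finite nonempty set of points of degree $r$, and set $h(A)=h_P(A)=\max_{a\in P}a(A)$. The {\bf closure} of $P$ is
\[
\overline P=\{x\in\ZZ^q: x([q])=r \text{ and } x(A)\le h(A)\text{ for all }A\subseteq[q]\},
\]
and $P$ is {\bf closed} if $\overline P=P$. The {\bf caps} of a closed set $P$ are the sets
\[
F_A=\{x\in P: x(A)=h(A)\},\qquad A\subseteq[q].
\]
A cap is {\bf minimal} if it contains no other cap. A point $x$ is {\bf exposed} (by $A$) if $F_A=\{x\}$. We say that $P$ is {\bf covered} if each of its points lies in a minimal cap.
\end{definition}

Taking complements shows that
\begin{equation}\label{e:between}
\min_{a\in P}a(A)\le x(A)\le\max_{a\in P}a(A)\qquad\text{for all } x\in\overline P,\ A\subseteq[q].
\end{equation}
In particular $\overline P\subseteq\Nrq$ if $P\subseteq\Nrq$. Removing a cap from a closed set leaves a set that is closed or empty. If $x\in P$ is not exposed, then for every $A$ there is a point $y\ne x$ of $P$ with $y(A)\ge x(A)$.

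\begin{remark}[{\bf Symmetries}]\label{r:sym}
Closed sets and their caps are preserved by translations, by permutations of the coordinates, and by adding or deleting a coordinate that is identically zero; compare \cite[Proposition 4.3]{EFSS} and \cite[Theorem 1.3]{CDFHMS}. They are also preserved by $x\mapsto-x$, which replaces $A$ by its complement.
\end{remark}

A {\bf transversal} of a closed set $P$ is a subset meeting every cap, or equivalently every minimal cap. Let $C(P)$ be the complex with the transversals as basis, with degrees and differential as in (F1).

\begin{lemma}[{\bf Betti numbers from caps}]\label{l:caps}
The labels of nonempty subsets of $\Nrq$ are the monomials $\m_P$ with $P\subseteq\Nrq$ closed. For such a set $P$ the following hold.
\begin{enumerate}
\item $\beta_{i,\m_P}(\Erq)=\dim_\sfk H_i(C(P))$ for all $i$.
\item $P\in\Sc^r_q$ if and only if every point of $P$ is exposed. Every nonempty face of $\Sc^r_q$ is closed.
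\item If $P$ is not covered, then $C(P)$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\m_\sigma=\prod_AX_A^{h_\sigma(A)}$, so $\overline\sigma$ is the set of generators dividing $\m_\sigma$, and $\m_{\overline\sigma}=\m_\sigma$. For $P$ closed, the sets with label $\m_P$ are therefore the transversals of $P$. This gives (1). It also gives (2), since $P$ is its own only transversal exactly when all its points are exposed.

If $v\in P$ lies in no minimal cap, then $\sigma\sm\{v\}$ is a transversal if and only if $\sigma\cup\{v\}$ is. So $C(P)$ is the mapping cone of an identity map, which proves (3).
\end{proof}

\section{$\Erq$ is not a Scarf ideal when $q\ge6$ and $r\ge5$}\label{s:counter}

The negative half of the Main Theorem rests on the following five points of $\N^5_6$:
\[
\begin{array}{lll}
a=(1,1,1,1,1,0),\quad & b=(2,1,0,1,1,0),\quad & b'=(2,0,1,1,1,0),\\[2pt]
c=(3,0,0,1,1,0), & d=(0,2,2,0,0,1).
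\end{array}
\]

\begin{lemma}\label{l:five}
The set $P=\{a,b,b',c,d\}$ is closed, and its minimal caps are $\{c\}$, $\{d\}$, $\{a,b\}$ and $\{a,b'\}$. Moreover,
\begin{equation}\label{e:a}
a(A)\le\max\big(b(A),b'(A),d(A)\big)\qquad\text{for all }A\subseteq[6].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:between}, every $x\in\overline P$ has nonnegative entries and satisfies
\[
x_4+x_6=x_5+x_6=1,\qquad 2\le x_2+x_4+x_5\le3,\qquad 2\le x_3+x_4+x_5\le 3.
\]
If $x_6=0$, then $x_4=x_5=1$ and $x_2,x_3\in\{0,1\}$, so $x\in\{a,b,b',c\}$. If $x_6=1$, then $x_4=x_5=0$ and $x_2,x_3\ge2$, so $x=d$. Thus $P$ is closed.

We have $b-a=\be_1-\be_3$ and $b'-a=\be_1-\be_2$. If $a(A)$ exceeds both $b(A)$ and $b'(A)$, then $2,3\in A$ and $1\notin A$, so $a(A)\le4\le d(A)$. This proves \eqref{e:a}.

The four listed sets are the caps $F_{\{1\}}$, $F_{\{6\}}$, $F_{\{2,4,5\}}$ and $F_{\{3,4,5\}}$. Let $F_A$ be a cap containing neither $c$ nor $d$. By \eqref{e:a} it contains $b$ or $b'$, and after exchanging the indices $2$ and $3$ we may assume $b\in F_A$. Since $c-b=\be_1-\be_2$ and $c(A)<b(A)$, we have $1\notin A$. Then $a(A)\ge b(A)$, so $\{a,b\}\subseteq F_A$.
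\end{proof}

\begin{theorem}[{\bf No simplicial minimal resolution}]\label{t:counter}
If $q\ge6$ and $r\ge5$, then $\beta_{3,\m}(\Erq)=1$ for some monomial $\m$ that is not the label of a Scarf face. Furthermore, no simplicial complex supports a minimal free resolution of $\Erq$.
\end{theorem}

\begin{proof}
By Remark~\ref{r:sym} we may regard the set $P$ of Lemma~\ref{l:five} as a closed subset of $\Nrq$. It is not a Scarf face, since $a$ is not exposed. Its transversals are the unions of $\{c,d\}$ with
\[
\{a\},\qquad \{a,b\},\quad\{a,b'\},\quad\{b,b'\},\qquad\{a,b,b'\}.
\]
So $C(P)$ is $0\to\sfk\to\sfk^3\to\sfk\to0$ in degrees $4,3,2$, and both maps are nonzero. Hence $\beta_{3,\m_P}(\Erq)=1$.

Suppose that $\Delta$ supports a minimal free resolution. Then $\Delta$ has a face with four vertices and label $\m_P$, no proper subset of which is a transversal. This face must be $\{b,b',c,d\}$. Therefore $\tau=\{b,b',d\}\in\Delta$, and $\beta_{2,\m_\tau}(\Erq)\neq0$.

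The set $Q=P\sm\{c\}$ is closed, and $\m_Q=\m_\tau$ by \eqref{e:a}. In $Q$ the points $b$, $b'$, $d$ are exposed by $\{1,2\}$, $\{1,3\}$, $\{6\}$, and by \eqref{e:a} every cap of $Q$ contains one of them. So $a$ lies in no minimal cap of $Q$. By Lemma~\ref{l:caps} we get $\beta_{2,\m_\tau}(\Erq)=0$, a contradiction.
\end{proof}

\section{$\Erq$ is a Scarf ideal when $r\le4$}\label{s:r4}

The aim of this section is to prove that a covered closed set of degree $4$ is a Scarf face. We first choose convenient descriptions of the minimal caps. Then we restrict, step by step, the points that a counterexample could contain.

Let $P\subseteq\Nrq$ be closed and set $M_i=h(\{i\})$. Deleting unused coordinates, we assume $M_i\ge1$ for all $i$. An index $i$ is {\bf wide} if $M_i\ge2$, and {\bf narrow} otherwise. A pair of indices $\{k,l\}$ is {\bf heavy} if $h(\{k,l\})\ge3$.

\begin{lemma}[{\bf Cores}]\label{l:core}
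Every minimal cap $F$ equals $F_A$ for a set $A$ such that all $y\in F$ satisfy
\begin{itemize}
\item[(C1)] $y_i>0$ for $i\in A$;
\item[(C2)] $y_i<M_i$ for $i\notin A$.
\end{itemize}
We call $A$ a {\bf core} of $F$, and of each point of $F$. The following also hold.
\begin{itemize}
\item[(C3)] All points of $F$ have the same narrow coordinates.
\item[(C4)] Suppose $x$ equals $1$ at every index of its core $A$. Then so does every $y\in P$ with $y(A)\ge|A|$. In particular, $A$ contains no wide index if $|A|\le2$, and no heavy pair if $|A|=3$.
\item[(C5)] If $v\in P$ has $v_i=M_i$ and $v_j=0$, and $x=v-\be_i+\be_j\in P$, then every core of $x$ contains $j$ and does not contain $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F=F_A$ and $y\in F$. If $i\in A$ and $y_i=0$, then $F_{A\sm\{i\}}=\{z\in F:z_i=0\}$. If $i\notin A$ and $y_i=M_i$, then $F_{A\cup\{i\}}=\{z\in F:z_i=M_i\}$. By minimality, the new cap equals $F$ in either case. Removing or adding each such index gives a set satisfying (C1) and (C2).

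A narrow coordinate is then $1$ on $F$ if its index is in $A$, and $0$ otherwise, which is (C3). In (C4) we have $h(A)=|A|$, so $y\in F_A$ and (C1) applies.

For (C5), let $A$ be a core of $x$ with $i\in A$ or $j\notin A$. Then $v(A)\ge x(A)$, so $v\in F_A$ and $v(A)=x(A)$. Thus $A$ contains both of $i,j$ or neither. For the point $v$, the first case violates (C1) and the second violates (C2).
\end{proof}

We will often use the following membership test, which holds because $h$ is monotone. If $v\in P$ and $v_i>0$, then $x=v-\be_i+\be_j$ lies in $P$ provided that
\begin{equation}\label{e:test}
x(B)\le h(B)\qquad\text{for all }B\subseteq\Supp(x)\text{ with } j\in B,\ i\notin B.
\end{equation}

Call a cap {\bf large} if it is minimal and has at least two points. In a covered set, a point is exposed if and only if it lies in no large cap. \emph{In the next three lemmas, $P\subseteq\N^4_q$ is closed and covered and has a large cap.}

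\begin{lemma}\label{l:wide}
There are at least three wide indices, and $M_i\le2$ for all $i$.
\end{lemma}

\begin{proof}
By (C3), a large cap requires at least two wide indices. Suppose that $1$ and $2$ are the only ones. Among all points of large caps, choose $a$ with $a_1-a_2$ maximal. Another point of a large cap containing $a$ has the form $b=a-t(\be_1-\be_2)$ with $t\ge1$.

Let $Z$ be the set of narrow indices in $\Supp(a)$. Since $a$ is not exposed, there is a point $c\ne a$ of $P$ with $c(Z\cup\{1\})\ge a(Z\cup\{1\})$. We have $c_k\le a_k$ for $k\in Z$, and $c_k\ge a_k$ for the other narrow indices. Hence $c(B)\ge a(B)$ whenever $1\in B$ and $2\notin B$. Taking complements,
\[
c(B)\le a(B)\qquad\text{whenever } 2\in B,\ 1\notin B .
\]
In particular $c_1\ge a_1$ and $c_2\le a_2$. Equality in both would give $c(Z)=|Z|$, and then $c=a$. So $c_1-c_2>a_1-a_2$, and $c$ lies in no large cap.

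Set $x=c-\be_1+\be_2$. Then $x(B)\le c(B)$ unless $2\in B$ and $1\notin B$, and in that case
\begin{equation}\label{e:chain}
x(B)=c(B)+1\le a(B)+1\le b(B).
\end{equation}
Thus $x\in P$. Let $F_B$ be a minimal cap containing $x$. It does not contain $c$, so $2\in B$, $1\notin B$, and equality holds throughout \eqref{e:chain}. Then $b\in F_B$, so $b$ and $x$ have the same narrow coordinates, and hence so do $a$ and $c$. Now $c(B)=a(B)$ forces $c=a$, a contradiction.

Next suppose $M_1\ge3$. Take $v\in P$ with $v_1=M_1$, say $v=[111k]$, where $k=1$ is allowed. Choose a wide index $j\notin\{1,k\}$. The point $x=[11kj]$ lies in $P$ by \eqref{e:test}, since there $x(B)\le2\le M_j\le h(B)$. By (C5), a core $A$ of $x$ satisfies $j\in A\subseteq\{j,k\}\sm\{1\}$. This contradicts (C4).
\end{proof}

From now on, different letters in a word denote different indices unless we say otherwise.

\begin{lemma}[{\bf Points with an entry $2$}]\label{l:double}\
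\begin{enumerate}
\item Suppose $[iikl]\in P$, $j\notin\{i,k,l\}$, and $\{j,k,l\}$ contains a heavy pair. Then $j$ is narrow. If moreover $k$ and $l$ are wide, then $[ijkl]$ lies in $P$ and has core $\{j\}$.
\item Suppose $[iikk]\in P$ and $j\notin\{i,k\}$ is wide. Then the only point $w\in P$ with $w_j=2$ is $[jjik]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume that $j$ is wide or that both $k$ and $l$ are wide. Then $h(\{j,k\})\ge2$, $h(\{j,l\})\ge2$ and $h(\{j,k,l\})\ge3$, so $[ijkl]\in P$ by \eqref{e:test}. By (C5), a core $A$ of this point satisfies $j\in A\subseteq\{j,k,l\}$. By (C4), $A=\{j\}$ and $j$ is narrow. Both assertions follow.

(2) Let $v=[iikk]$. Suppose that $w\in P$ has $w_j=2$ and $w\ne[jjik]$. By symmetry we may assume $w_i=0$.

If $w_k=2$, then the midpoint of $v$ and $w$ lies in $P$, and a minimal cap containing it contains both $v$ and $w$. Its core contains $i$ by (C2) for $v$, and does not contain $i$ by (C1) for $w$. This is impossible.

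If $w_k=1$, then $w=[jjkn]$ with $n\ne i$. The pair $\{i,k\}$ is heavy, so (1) applied to $w$ shows that $i$ is narrow, which is false.

If $w_k=0$, write $w=[jjmn]$, where $m=n$ is allowed, and set $x=[ikjm]$. Since $2x=v+w+\be_m-\be_n$, we have $x(B)\le\max(v(B),w(B))$ for all $B$. So $x\in P$, and if $A$ is a core of $x$, then one of $v,w$ lies in $F_A$. By (C4) that point equals $1$ on $A$, while by (C2) its entries equal to $2$ are indexed by elements of $A$. This is again impossible.
\end{proof}

\begin{lemma}\label{l:light}
If $[iikl]\in P$, then $\{k,l\}$ is not heavy. Consequently, every point of $P$ that is not square-free has the form $[iikl]$ and is exposed.
\end{lemma}

\begin{proof}
Suppose that $[1123]\in P$ and $\{2,3\}$ is heavy. By Lemmas~\ref{l:wide} and~\ref{l:double}(1), the wide indices are exactly $1,2,3$, and for each narrow index $n$ the point $[123n]\in P$ has core $\{n\}$. By (C2), a point $y\in P$ with $y_n=1$ involves no other narrow index and has no entry $2$. So $y=[123n]$, and $y$ is exposed. All other points of $P$ are supported on $\{1,2,3\}$, and a point $[iikk]$ is exposed by $\{i,k\}$.

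A large cap $F$ therefore contains two of $[1123]$, $[1223]$, $[1233]$. After renumbering, it contains the first two. By (C2), a core of $F$ contains $1$ and $2$. If $[1122]$ were in $P$, it would then be an exposed point of $F$; so $[1122]\notin P$. Since $\{1\}$ does not expose $[1123]$, we get $[1133]\in P$. Likewise $[2233]\in P$. This contradicts Lemma~\ref{l:double}(2), and proves the first statement.

If $[iikk]\in P$, a third wide index $j$ gives $[jjik]\in P$ with $\{i,k\}$ heavy, which we have just excluded. Finally, a point $[iikl]\in P$ is exposed by $\{i,k,l\}$, because the only remaining competitors, $[ikkl]$ and $[ikll]$, would make $\{k,l\}$ heavy.
\end{proof}

\begin{proposition}\label{p:r4}
If $P\subseteq\Nrq$ is closed and covered and $r\le4$, then every point of $P$ is exposed.
\end{proposition}

\begin{proof}
After a translation we may assume $r=4$. Suppose that $P$ has a large cap $F$, with core $A$. By Lemma~\ref{l:light} the points of $F$ are square-free. If $y\in F$, then $\Supp(y)$ does not expose $y$, so $P$ has another point supported in $\Supp(y)$. By Lemma~\ref{l:light} and (C5), this point has the form
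\begin{equation}\label{e:nbr}
y+\be_s-\be_t\in P\qquad\text{with } s\in\Supp(y)\sm A,\quad t\in A .
\end{equation}

\begin{Claim}
For each $a\in F$, every index in $\Supp(a)\sm A$ forms a heavy pair with an index in $A$.
\end{Claim}

Using \eqref{e:nbr}, renumber so that $a=[1234]$, $c=[1123]\in P$ and $4\in A\subseteq\{2,3,4\}$. Since $a$ is not exposed, there is a point $d\neq a$ of $P$ with $d(\{2,3,4\})\ge3$.

Suppose that $d$ is square-free, so $d=[234j]$ with $j\ne1$. Then $d\in F$, and $j$ is wide by (C3). Apply \eqref{e:nbr} to $d$. Here $s\in\{2,3,j\}$, and the resulting point involves a second element of $\{2,3,j\}$. So $\{2,3,j\}$ contains a heavy pair, contrary to Lemma~\ref{l:double}(1) applied to $c$.

Hence $d$ is not square-free. It is therefore exposed, so $d\notin F$ and $d(A)<|A|$. Also, $d$ has value $3$ on some pair inside $\{2,3,4\}$. This pair is not $\{2,3\}$, by Lemma~\ref{l:light} applied to $c$. Exchanging $2$ and $3$ if necessary, we have $d_2+d_4=3$. Now $d(A)<|A|$ forces $2\notin A$. Since $d_4\ge1$, it then forces
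\[
A=\{3,4\}\qquad\text{and}\qquad d=[224n]\quad\text{with } n\notin\{2,3,4\}.
\]
The points $c$ and $d$ make $\{1,3\}$ and $\{2,4\}$ heavy, which proves the Claim.

Keep this notation. Take $b\in F\sm\{a\}$ and an index $j\in\Supp(b)\sm\Supp(a)$, which is wide by (C3). By the Claim applied to $b$, one of $\{j,3\}$ and $\{j,4\}$ is heavy. Lemma~\ref{l:double}(1) applied to $c$ shows that neither $\{j,2\}$ nor $\{j,3\}$ is heavy. So $j\ne n$ and $\{j,4\}$ is heavy. This contradicts Lemma~\ref{l:double}(1) applied to $d$.
\end{proof}

Combining Proposition~\ref{p:r4} with Lemma~\ref{l:caps} and (F3) gives the main result of the section.

\begin{theorem}[{\bf A Scarf resolution when $r\le4$}]\label{t:r4}
If $r\le4$ and $q\ge1$, then $\Sc^r_q$ supports a minimal free resolution of $\Erq$.\qed
\end{theorem}

\section{$\Erq$ is a Scarf ideal when $q\le5$}\label{s:q5}

We now show that for $q=5$ the edges of the Scarf complex are short. This lets a Mayer--Vietoris argument reduce all powers to Proposition~\ref{p:r4} and one further case. In the language of integer programming, the next lemma bounds a Graver basis. The last vector on its list appears in \cite[Remark 6.5]{EFSS}.

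\begin{lemma}[{\bf Edges when $q=5$}]\label{l:edges}
If $\{a,b\}\subset\ZZ^5$ is closed and $a\ne b$, then up to sign and permutation $a-b$ is one of
\[
(1,-1,0,0,0),\qquad(1,1,-1,-1,0),\qquad(2,1,-1,-1,-1).
\]
\end{lemma}

\begin{proof}
Let $w=a-b$. It suffices to find a vector $g$ on the list such that $g(B)\le w(B)$ whenever $g(B)>0$. Indeed, $b+g$ then lies in the closure of $\{a,b\}$, so $g=w$.

Changing sign if necessary, assume that $w$ has at most two positive entries. If it has only one, take $g=\be_i-\be_j$ with $w_i>0>w_j$. Otherwise we may write
\[
w=(\alpha_1,\alpha_2,-\beta_1,-\beta_2,-\beta_3),\qquad\alpha_1\ge\alpha_2\ge1,\quad\beta_1\ge\beta_2\ge\beta_3\ge0 .
\]

If $\beta_1>\alpha_2$, take $g=\be_1-\be_3$. When $g(B)=1$ we have $w(B)\ge\alpha_1-\beta_2-\beta_3=\beta_1-\alpha_2\ge1$.

If $\beta_1\le\alpha_2$ and $\beta_3<\alpha_2$, then $\beta_2\ge1$, and we take $g=(1,1,-1,-1,0)$. When $g(B)=2$ we have $w(B)\ge\beta_1+\beta_2\ge2$. When $g(B)=1$ we have $w(B)\ge\min(\beta_2,\alpha_2-\beta_3)\ge1$.

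In the remaining case $\alpha_2=\beta_1=\beta_2=\beta_3$, so $w$ is a positive multiple of $g=(2,1,-1,-1,-1)$.
\end{proof}

The {\bf width} of a set in coordinate $i$ is the difference between the largest and smallest values of that coordinate on the set.

\begin{lemma}\label{l:thin}
If $Q\subset\ZZ^5$ is closed and covered, and all its widths are at most $2$, then every point of $Q$ is exposed.
\end{lemma}

\begin{proof}
Translate $Q$ so that each coordinate has minimum $0$. Let $M=(M_1,\dots,M_5)$ be the vector of maxima, and let $s$ be the degree of the points of $Q$. Both $Q$ and its reflection $M-Q$ lie in $\NN^5$, and their degrees are $s$ and $\sum M_i-s$. If either degree is at most $4$, we apply Proposition~\ref{p:r4} and Remark~\ref{r:sym}.

Otherwise $s=5$ and $M=(2,2,2,2,2)$. We show that this is impossible. Let $x=(1,1,1,1,1)$. For $1\le|A|\le2$ we have $x(A)\le2\le h(A)$. The reflection fixes $x$, so it gives $x(A)\le h(A)$ for $3\le|A|\le4$ as well. Hence $x\in Q$.

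Suppose that $x\in F_A$ with $1\le|A|\le2$, and let $i\in A$. Then $F_{\{i\}}\subseteq F_A$ and $x\notin F_{\{i\}}$, so $F_A$ is not minimal. By reflection the same holds when $3\le|A|\le4$, and the cap $F_\emptyset=F_{[5]}=Q$ is not minimal either. So $Q$ is not covered, a contradiction.
\end{proof}

\begin{theorem}[{\bf A Scarf resolution when $q\le5$}]\label{t:q5}
If $q\le5$ and $r\ge1$, then $\Sc^r_q$ supports a minimal free resolution of $\Erq$.
\end{theorem}

\begin{proof}
For a closed set $P\subseteq\Nrq$, let $\Sc_P$ be the subcomplex of $\Sc^r_q$ induced on $P$. By (F2) we must show that every $\Sc_P$ is acyclic. By Remark~\ref{r:sym} we may assume $q=5$. We use induction on $|P|$.

Suppose first that all widths of $P$ are at most $2$. Let $J$ be the ideal generated by the monomials corresponding to $P$. Its Scarf complex is $\Sc_P$, and by (F1) its betti numbers are computed by the complexes $C(Q)$ with $Q\subseteq P$ closed. By Lemmas~\ref{l:thin} and~\ref{l:caps}, either $Q$ is a Scarf face or $C(Q)$ is exact. So $J$ is Scarf by (F3), and $\Sc_P$ is acyclic by (F2).

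Now suppose that $P$ has width at least $3$ in some coordinate. Let $F$ and $F'$ be the caps on which that coordinate is largest and smallest. By Lemma~\ref{l:edges}, no face of $\Sc_P$ meets both. Therefore
\[
\Sc_P=\Sc_{P\sm F}\cup\Sc_{P\sm F'}\qquad\text{and}\qquad\Sc_{P\sm F}\cap\Sc_{P\sm F'}=\Sc_{P\sm(F\cup F')}.
\]
Choose $a\in F$ and $b\in F'$ with $\sum_i|a_i-b_i|$ minimal. By Lemma~\ref{l:edges}, the closure of $\{a,b\}$ has a third point. By \eqref{e:between} this point lies coordinatewise between $a$ and $b$, so by minimality it is in neither $F$ nor $F'$. Thus $P\sm F$, $P\sm F'$ and $P\sm(F\cup F')$ are nonempty closed sets smaller than $P$. Their complexes are acyclic by induction, and the Mayer--Vietoris sequence shows that $\Sc_P$ is acyclic.
\end{proof}

\section{The betti numbers of $\Erq$ depend on the characteristic}\label{s:char}

Powers of monomial ideals with characteristic-dependent betti numbers are constructed in \cite{BMSW}. Since \eqref{e:bound} is only an inequality, such examples do not imply that $\Erq$ behaves in the same way. In this section we find the syzygies of edge ideals directly among those of $\Erq$.

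\begin{proposition}\label{p:graph}
Let $G=(V,E)$ be a triangle-free graph with $\ell\ge1$ edges and no isolated vertices. Let $I(G)$ be its edge ideal, and let $\mathbf{v}$ be the product of the variables indexed by $V$. If $q\ge|V|+2\ell$ and $r\ge2\ell+2$, then there is a monomial $\m$, independent of $\sfk$, such that
\[
\beta_{i+\ell,\m}(\Erq)=\beta_{i,\mathbf{v}}(I(G))\qquad\text{for all }i\in\ZZ .
\]
\end{proposition}

\begin{proof}
Index the coordinates by $V\sqcup Z$, where $Z$ has two elements $z_f,z'_f$ for each edge $f$. For $f=\{u,v\}\in E$ set
\[
a_f=\be_u+\be_v\qquad\text{and}\qquad c_f=2a_f-\be_{z_f}-\be_{z'_f}.
\]
Let $P$ consist of all these points, which have degree $2$. Adding $\sum_{z\in Z}\be_z$ makes them nonnegative of degree $2\ell+2$, so by Remark~\ref{r:sym} we may regard $P$ as a subset of $\Nrq$.

We first check that $P$ is closed. Let $x\in\overline P$. By \eqref{e:between}, $x$ is nonnegative on $V$ and takes the values $0,-1$ on $Z$. Moreover $x_z+x_{z'}\ge-1$ when $z$ and $z'$ belong to different edges. So $Y=\{z\in Z:x_z=-1\}$ is contained in $\{z_f,z'_f\}$ for some edge $f=\{u,v\}$, and $x(V)=2+|Y|$. For $S\subseteq V$, the inequality for the set $S\cup(Z\sm Y)$ reads
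\[
x(S)\le\max\Big(\max_{g\in E}|g\cap S|,\ \ 2|f\cap S|-2+|Y|\Big).
\]
If $|Y|=2$, the choices $S=V\sm\{u\}$ and $S=V\sm\{v\}$ give $x_u,x_v\ge2$, so $x=c_f$. If $|Y|\le1$, then $x(S)\le1$ whenever $S$ contains no edge. So $x$ restricts on $V$ to the indicator vector of a clique of size $2+|Y|$. Since $G$ has no triangles, $Y=\emptyset$ and $x=a_g$ for some edge $g$.

Each $c_f$ is exposed by the set $f$. For $w\in V$, the cap $F_{Z\cup\{w\}}$ is the star $\{a_f:w\in f\}$. Now let $F_B$ be a cap containing no $c_f$. Then $B$ contains no edge $f$, since otherwise $c_f(B)\ge2\ge a_g(B)$ for all $g$. So $F_B$ contains the star of each vertex in $B\cap V$, and it contains every $a_f$ if $B\cap V=\emptyset$.

The transversals of $P$ are therefore the sets $\{c_f:f\in E\}\cup\{a_f:f\in E'\}$, where $E'$ is a set of edges covering $V$. Up to a shift by $\ell$, the complex $C(P)$ is the complex of (F1) for $I(G)$ in multidegree $\mathbf{v}$.
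\end{proof}

We combine this with two known results. Let $\mathrm{Ind}(G)$ be the complex of independent sets of $G$. Hochster's formula \cite[Corollary 5.12]{MS} gives
\[
\beta_{i,\mathbf{v}}(I(G))=\dim_\sfk\widetilde H_{|V|-i-2}(\mathrm{Ind}(G);\sfk).
\]
Nagel and Reiner \cite[Section 6]{NR} (see also \cite{J}) showed that for every finite simplicial complex $\Gamma$ there is a bipartite graph $G$ such that $\mathrm{Ind}(G)$ is homotopy equivalent to the suspension of $\Gamma$. Bipartite graphs are used in a similar way in \cite{DK}. If $\Gamma$ is not acyclic over $\ZZ$, then $\mathrm{Ind}(G)$ is not a cone, so $G$ has no isolated vertices. Proposition~\ref{p:graph} now gives the following.

\begin{theorem}[{\bf Arbitrary homology occurs}]\label{t:universal}
Let $\Gamma$ be a finite simplicial complex that is not acyclic over $\ZZ$. For all sufficiently large $q$ and $r$ there are a monomial $\m$ and an integer $N$ such that, over every field $\sfk$,
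\[
\beta_{i,\m}(\Erq)=\dim_\sfk\widetilde H_{N-i}(\Gamma;\sfk)\qquad\text{for all }i. \qed
\]
\end{theorem}

\begin{corollary}\label{c:morse}
Let $p$ be a prime. For all sufficiently large $q$ and $r$ the following hold.
\begin{enumerate}
\item Some total betti number of $\Erq$ is larger over $\mathbb F_p$ than over $\mathbb Q$.
\item If a labeled CW complex supports a free resolution of $\Erq$ over every field, then this resolution is minimal over no field. This applies to every complex obtained from a homogeneous acyclic matching on the Taylor complex as in \cite{BW}.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:universal} to a complex whose only nonzero reduced integral homology group is $\ZZ/p$. This gives a multidegree $\m_p$ in which there are nonzero betti numbers in characteristic $p$ and in no other characteristic. No multigraded betti number is smaller over $\mathbb F_p$ than over $\mathbb Q$, so (1) follows.

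A CW complex as in (2) must have cells labeled $\m_2$ and cells labeled $\m_3$. Over any given field, the betti numbers vanish in at least one of these two multidegrees.
\end{proof}

\section{Bounds on betti numbers of powers of monomial ideals}\label{s:bounds}

When $q\le5$ or $r\le4$, the Main Theorem and \eqref{e:bound} show that the number of $i$-faces of $\Sc^r_q$ is the sharp upper bound for $\beta_i(I^r)$. We make this explicit for $q=5$, and then bound the projective dimension for every $r$ when $q$ is large.

Recall from \cite[Theorem 5.9]{EFSS} that any set of square-free points of the same degree is a Scarf face, as are its translates in $\NN^q$. The next lemma describes the other faces when $q=5$. For $r=3$ all faces were classified in \cite{CDFHMS}.

\begin{lemma}\label{l:faces}
Let $c=[112]$, $d=[345]$ and $W=\{c,d\}\cup\{[1jk]:2\le j<k\le5\}$. Up to translation and permutation, the faces of $\Sc^r_5$ with some width at least $2$ are the subsets of $W$ containing $c$ and $d$.
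\end{lemma}

\begin{proof}
A point $y\in\overline W$ has nonnegative entries and satisfies $y_j\le1$ for $j\ge2$. It also satisfies $y_1+y_j\le2$ and $y_2+y_j+y_k\le2$ for distinct $j,k\ge3$. Hence $W$ is closed. For distinct $j,k\ge 3$, the points $c$, $d$, $[12j]$, $[1jk]$ are exposed by $\{1\}$, $\{3,4,5\}$, $\{2,j\}$, $\{1,j,k\}$. So $W$ is a Scarf face.

Conversely, by Lemma~\ref{l:edges}, a face with some width at least $2$ contains $c$ and $d$ after a translation and a permutation. Let $x$ be a third vertex. Then $x-c$ and $x-d$ are on the list of Lemma~\ref{l:edges}, so $0\le x_1\le2$. The reflection $y\mapsto c+d-y$ exchanges $c$ and $d$ and preserves $W$.

If $x_1=2$, then $x-d\equiv c-d\pmod2$, so $x-c$ is divisible by $2$, which is impossible. By reflection $x_1\ne0$, so $x_1=1$. If all entries of $x-c$ and $x-d$ lie in $\{0,\pm1\}$, then $x$ is square-free and $x\in W$.

Otherwise, by reflection, we may assume that $x-d$ has one entry $\pm2$ and four odd entries. Then $x-c$ has exactly two odd entries, so $x=c-\be_1+\be_j$ for some $j$. Since $x-d$ has no zero entry, $x=[122]$. But the closure of $\{[112],[122],[345]\}$ contains $[123]$: use the first point for sets containing $1$, the second for sets containing $2$, and the third for all other sets. So $\{c,d,x\}$ is not a Scarf face.
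\end{proof}

\begin{theorem}[{\bf Effective bounds for five generators}]\label{t:betti5}
Let $I$ be minimally generated by five square-free monomials, let $r\ge1$, and set $\gamma_k=\binom{r-k+4}{4}$. Then $\beta_0(I^r)\le\gamma_0$, and for $i\ge1$,
\begin{align*}
\beta_i(I^r)\le{}&\binom5{i+1}\gamma_1+\left[\binom{10}{i+1}-5\binom4{i+1}\right]\gamma_2\\
&+\left[\binom{10}{i+1}-5\binom6{i+1}+10\binom3{i+1}+20\binom6{i-1}\right]\gamma_3+\delta_{i,4}\,\gamma_4,
\end{align*}
where $\delta_{i,4}$ is the Kronecker delta. Equality holds for $I=\E_5$. In particular $\pd(I^r)\le9$, with equality for $I=\E_5$ and $r\ge2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:q5} and \eqref{e:bound}, it suffices to count the $i$-faces of $\Sc^r_5$. There are $\gamma_0$ vertices. Each face is uniquely a translate of a face $\sigma$ on which every coordinate has minimum $0$. If the points of $\sigma$ have degree $k$, then $\sigma$ has $\gamma_k$ translates in $\N^r_5$.

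Let $i\ge1$. If all widths of $\sigma$ are at most $1$, then $\sigma$ is a family of $i+1$ subsets of $[5]$ of size $k$ with empty intersection, where $1\le k\le4$. By inclusion--exclusion, the number of these families is
\[
\sum_{j=0}^k(-1)^j\binom5j\binom{\binom{5-j}{k-j}}{i+1}.
\]
Otherwise Lemma~\ref{l:faces} applies. Then $k=3$, the pair $c,d$ is determined by $\sigma$ and can be chosen in $20$ ways, and the other vertices can be chosen in $\binom6{i-1}$ ways. Adding these counts gives the formula.
\end{proof}

For $r=2$ and for $(r,i)=(3,1)$ the formula agrees with \cite[Theorems 8.5 and 8.2]{EFSS}; for instance, $\beta_1({\E_5}^3)=245$. Our last result does not require $\Erq$ to be Scarf.

\begin{theorem}[{\bf Projective dimension for many generators}]\label{t:pd}
If $q\ge\frac32r^2$ and $I$ is minimally generated by $q$ square-free monomials, then $\pd(I^r)\le\binom qr-1$. Moreover, $\pd(\Erq)=\dim\Sc^r_q=\binom qr-1$.
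\end{theorem}

\begin{proof}
The square-free points of $\Nrq$ form a Scarf face, so $\pd(\Erq)\ge\dim\Sc^r_q\ge\binom qr-1$. By \eqref{e:bound}, it remains to show that $i+1\le\binom qr$ whenever $i\ge1$, $P\subseteq\Nrq$ is closed, and $H_i(C(P))\ne0$.

For each minimal cap $F$ choose one set $A$, minimal under inclusion, with $F=F_A$. Since $P$ has more than one point, $A\ne\emptyset$. The proof of Lemma~\ref{l:core} shows that $A$ satisfies (C1), so $h(A)\ge|A|$. Let $\W$ be the family of chosen sets with $h(A)=|A|$, and let $N$ be the set of points of $P$ that are not square-free. Every minimal cap not coming from $\W$ is contained in $N$. We claim that
\begin{equation}\label{e:WN}
i+1\le|N|+|\W| .
\end{equation}

Filter $C(P)$ by the size of $\sigma\cap N$. The associated graded complex is a direct sum of complexes indexed by the sets $\tau=\sigma\cap N$. The summand for $\tau$ is spanned by the sets $\rho\subseteq P\sm N$ that meet $F_A$ for every $A$ in $\W_\tau=\{A\in\W:F_A\cap\tau=\emptyset\}$. Take variables $T_A$ for $A\in\W_\tau$, and attach to each $y\in P\sm N$ the product of the $T_A$ with $y\in F_A$. The summand is then the strand in multidegree $\prod T_A$ of the Taylor complex of these monomials, tensored with $\sfk$. By Hilbert's syzygy theorem it has no homology where $|\rho|>|\W_\tau|$. This proves \eqref{e:WN}.

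Let $\W'$ consist of the members of $\W$ of size $r$, and write $|\W'|=(1-\theta)\binom qr$. Call a set of size $s<r$ \emph{blocked} if it lies in no member of $\W'$. By double counting, at most $\theta\binom qs$ sets of size $s$ are blocked. Hence at most $\theta D$ points of $\Nrq$ have blocked support, where $D=\binom{q+r-1}r-\binom qr$ is the number of points that are not square-free.

For $B\in\W'$, the cap $F_B$ consists only of the square-free point with support $B$. So every point of $N$ has blocked support. Every $A\in\W\sm\W'$ is also blocked, since $A\subset B\in\W'$ would give $F_B\subseteq F_A$, and these are distinct minimal caps. Such a set $A$ is the support of some point of $\Nrq$, but of no point of $P$, because $h(A)<r$. It follows that $|N|+|\W\sm\W'|\le\theta D$. Finally,
\[
\binom{q+r-1}r\Big/\binom qr=\prod_{j=0}^{r-1}\frac{q+j}{q-j}\le\exp\left(\frac{r(r-1)}{q-r+1}\right)\le e^{2/3}<2 .
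\]
So $D\le\binom qr$, and \eqref{e:WN} gives $i+1\le\theta\binom qr+(1-\theta)\binom qr=\binom qr$.
\end{proof}

Two points are left open. The first syzygies of $\Erq$ are always Scarf \cite[Theorem 7.2]{EFSS}, and by Theorem~\ref{t:counter} the third need not be. Also, Theorem~\ref{t:counter} and Corollary~\ref{c:morse} do not exclude non-simplicial CW complexes that depend on the field.

\begin{question}
Is $\beta_2(\Erq)$ always the number of triangles in $\Sc^r_q$? Over a fixed field, is the minimal free resolution of $\Erq$ always supported on some CW complex?
\end{question}

\begin{thebibliography}{99}

\bibitem{BW} E. Batzies and V. Welker, \emph{Discrete Morse theory for cellular resolutions}, J. Reine Angew. Math. 543 (2002), 147--168.

\bibitem{BPS} D. Bayer, I. Peeva and B. Sturmfels, \emph{Monomial resolutions}, Math. Res. Lett. 5 (1998), 31--46.

\bibitem{BMSW} D. Bolognini, A. Macchia, F. Strazzanti and V. Welker, \emph{Powers of monomial ideals with characteristic-dependent Betti numbers}, arXiv:2201.00571.

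\bibitem{CDFHMS} T. Chau, A. M. Duval, S. Faridi, T. Holleben, S. Morey and L. M. \c{S}ega, \emph{Realizing resolutions of powers of extremal ideals}, arXiv:2502.09585.

\bibitem{Lr} S. M. Cooper, S. El Khoury, S. Faridi, S. Mayes-Tang, S. Morey, L. M. \c{S}ega and S. Spiroff, \emph{Simplicial resolutions of powers of square-free monomial ideals}, Algebr. Comb. 7 (2024); arXiv:2204.03136.

\bibitem{DK} K. Dalili and M. Kummini, \emph{Dependence of Betti numbers on characteristic}, arXiv:1009.4243.

\bibitem{EFSS} S. El Khoury, S. Faridi, L. M. \c{S}ega and S. Spiroff, \emph{The Scarf complex and betti numbers of powers of extremal ideals}, J. Pure Appl. Algebra 228 (2024); arXiv:2309.02644. Numbering follows the arXiv version.

\bibitem{J} J. Jonsson, \emph{On the topology of independence complexes of triangle-free graphs}, unpublished manuscript, 2011.

\bibitem{MS} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

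\bibitem{NR} U. Nagel and V. Reiner, \emph{Betti numbers of monomial ideals and shifted skew shapes}, Electron. J. Combin. 16(2) (2009), R3.

\bibitem{T} D. Taylor, \emph{Ideals generated by monomials in an $R$-sequence}, Ph.D. thesis, University of Chicago, 1966.

\end{thebibliography}

\end{document}
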